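\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\uc}{\underline{c}}
\renewcommand*{\Re}{\operatorname{Re}}
\renewcommand*{\geq}{\geqslant}
\renewcommand*{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of Suzuki's criterion]{A short proof of Suzuki's criterion\\ for zeros of self-reciprocal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C15, 34A55}

\begin{document}

\begin{abstract}
Suzuki proved that a real self-reciprocal polynomial of degree $2g$ has only simple zeros on the unit circle exactly when $2g$ numbers, computed from its coefficients by a matrix recursion, are finite and positive. He also gave a version that allows multiple zeros. We prove both theorems from first principles. The recursion amounts to one identity between polynomials, and both directions of both theorems follow from that identity and one elementary lemma.
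\end{abstract}

\maketitle

\section{Introduction}

Let $g\geq 1$. A polynomial
\begin{equation}\label{def_P}
P(x)=\sum_{j=0}^{2g}c_jx^j,\qquad c_j\in\R,\quad c_0\neq0,\quad c_{2g-j}=c_j,
\end{equation}
is said to be \emph{self-reciprocal}. Its zeros are permuted by $x\mapsto 1/x$, and one would like to decide from $\uc=(c_0,\dots,c_g)$ whether all of them belong to the unit circle $T$.

The classical answer has two parts. By a theorem of Cohn \cite{Cohn22}, the zeros of $P$ are on $T$ precisely when those of $P'$ are in the closed unit disk (see Lal\'in--Smyth \cite{LS13} for an extension). The Schur--Cohn test \cite{Schur17,Cohn22} then locates the zeros of $P'$ with respect to $T$.

Suzuki \cite{Su12} found an answer that comes from canonical systems of differential equations. He solves $2g$ linear systems in succession and obtains numbers $m_{2g-1},\dots,m_0$, the steps of a Hamiltonian. His main theorem says that these numbers are finite and positive if and only if the zeros of $P$ are simple and lie on $T$. The proof uses the differential equations, entire functions of the Hermite--Biehler class, the density of zeros in the Cartwright class, and de Branges spaces. In \cite{Su18} he recast the criterion in terms of determinants, again using de Branges spaces. In \cite{Su24} he related the Hamiltonian to the Schur--Cohn determinants by solving operator equations, and so reduced the criterion to the Schur--Cohn test. That is the simplest earlier route we know.

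The proof in this paper works directly with the recursion. We attach to its $k$th vector a symmetric polynomial $A_k$ and an antisymmetric polynomial $B_k$, and find that one step of the recursion is the identity
\[
A_{k+1}+m_kB_{k+1}=A_k+m_kB_k,\qquad m_k=A_{k+1}(0)/B_{k+1}(0).
\]
Whether $A_k+sB_k$ is free of zeros in the closed unit disk does not depend on $s>0$. Hence the identity carries this property up and down the recursion as long as $m_k$ is positive. The property in turn forces the next $m_k$ to be positive, and for $k=2g$ it is the required condition on $P$. This is the whole argument. It needs no differential equations, operators or determinants, and the only theorem it quotes is the fundamental theorem of algebra. In particular, it does not use the Schur--Cohn test or the theorems of Cohn and Rouch\'e.

The two theorems are Suzuki's, and the facts about zeros that we prove on the way are classical. Lemma \ref{lem_stable} is a form of the Hermite--Biehler theorem for the disk. Stability criteria built on the symmetric and antisymmetric parts of a polynomial are due to Sch\"ussler \cite{Sch76} and Bistritz \cite{Bi84}. Varying a real parameter to pass from one degree to the next is the idea behind the short proofs of the Routh test in \cite{Me95,FLV99}. Formula \eqref{logder} is the computation that underlies the Gauss--Lucas theorem, and a version of it occurs in \cite[Lemma 4.1]{Su12}. Our contribution is the above form of the recursion and the direct proof that it gives.

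We state the recursion and the theorems in Section \ref{sec_results} and prove them in Section \ref{sec_proof}. The remaining sections are not needed for the proof. Section \ref{sec_ode} recovers the differential equations of \cite{Su12}, and Section \ref{sec_remarks} treats the Schur transformation and the limit that links the two criteria.

\section{Results}\label{sec_results}

Throughout, $P$ is as in \eqref{def_P} and $q>1$ is fixed.

\subsection{Linear system}

The recursion acts on two real vectors, which we record as polynomials $f_k,h_k$ of degree at most $k$. The index $k$ descends from $2g$ to $0$. Given $f_{k+1}=\sum_j\alpha_jx^j$ and $h_{k+1}=\sum_j\beta_jx^j$, put
\begin{equation}\label{def_m}
m_k=\frac{\alpha_0+\alpha_{k+1}}{\beta_0-\beta_{k+1}}.
\end{equation}
If the numerator or the denominator is zero, the recursion \emph{stops}. Otherwise $f_k=\sum_j\alpha_j'x^j$ and $h_k=\sum_j\beta_j'x^j$ are defined by $\alpha'_{k+1}=\beta'_{k+1}=0$ and
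\begin{equation}\label{system}
\begin{aligned}
\alpha'_j+\alpha'_{k+1-j}&=\alpha_j+\alpha_{k+1-j} &&(0\leq j\leq k+1),\\
\beta'_j-\beta'_{k+1-j}&=\beta_j-\beta_{k+1-j} &&(0\leq j\leq k+1),\\
\alpha'_j&=m_k\beta'_j &&(1\leq j\leq k).
\end{aligned}
\end{equation}
Lemma \ref{lem_step} shows that there is exactly one solution.

In the notation of \cite[Section 2.1]{Su12}, with $n=2g-k$, the vector $v_g(n)$ lists the coefficients of $f_k$ followed by those of $h_k$. The three lines of \eqref{system} are the three blocks of rows of the equation $P_k(m_k)v_g(n)=Q_kv_g(n-1)$ there, up to repeated and trivial equations.

Given also a constant $m_{2g}>0$, define $R_0,\dots,R_{2g}$ by
\begin{equation}\label{def_R}
R_0=1,\qquad R_{n-1}R_n=m_{2g-n}/m_{2g}\quad(1\leq n\leq 2g).
\end{equation}
Solving for $R_n$ gives the alternating products used in \cite{Su12}.

When we say that all $m_k$, or all $R_n$, are finite and positive, we include the requirement that the recursion does not stop. In \cite{Su12} these quantities are first computed as rational functions and then evaluated. We check in Section \ref{sec_subst} that this leads to the same conditions.

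\subsection{The first result}

Write $m_k(\uc;\log q)$ and $R_n(\uc)$ for the numbers obtained from
\begin{equation}\label{init1}
f_{2g}=P,\qquad h_{2g}=(gP-xP')\log q,\qquad m_{2g}=\frac1{g\log q}.
\end{equation}
Multiplying $h_{2g}$ by a nonzero constant divides $m_{2g-1},\dots,m_0$ by that constant, so $R_n(\uc)$ does not depend on $q$.

\begin{theorem}[{Suzuki \cite[Theorems 2.4 and 2.6]{Su12}}]\label{thm_1}
The following are equivalent.
\begin{enumerate}
\item The zeros of $P$ are simple and lie on $T$.
\item $0<m_k(\uc;\log q)<\infty$ for $0\leq k\leq 2g-1$.
\item $0<R_n(\uc)<\infty$ for $1\leq n\leq 2g$.
\end{enumerate}
\end{theorem}

\subsection{The second result}

For $\omega>0$ put $r=q^\omega$, and write $m_k(\uc;q^\omega)$ and $R_n(\uc;q^\omega)$ for the numbers obtained from
\begin{equation}\label{init2}
f_{2g}=h_{2g}=r^gP(x/r),\qquad m_{2g}=\frac{r^g+r^{-g}}{r^g-r^{-g}}.
\end{equation}

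\begin{theorem}[{cf.\ Suzuki \cite[Theorems 2.7 and 2.8]{Su12}}]\label{thm_2}
For each $\omega>0$ the following are equivalent.
\begin{enumerate}
\item The zeros of $P$ lie in the annulus $q^{-\omega}<|x|<q^{\omega}$.
\item $0<m_k(\uc;q^\omega)<\infty$ for $0\leq k\leq 2g-1$.
\item $0<R_n(\uc;q^\omega)<\infty$ for $1\leq n\leq 2g$.
\end{enumerate}
Consequently the zeros of $P$, simple or not, all lie on $T$ if and only if {\rm(2)}, or equivalently {\rm(3)}, holds for every $\omega>0$.
\end{theorem}

The last sentence is the statement of \cite{Su12}. In both theorems, (2) and (3) are equivalent by \eqref{def_R}, so we only have to compare (1) with (2).

\section{Proof of Theorems \ref{thm_1} and \ref{thm_2}}\label{sec_proof}

\subsection{Preparations}

A \emph{pair of order $k$} consists of real polynomials $A,B$ of degree at most $k$ with $x^kA(1/x)=A(x)$ and $x^kB(1/x)=-B(x)$. The recursion supplies the pairs
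\[
A_k(x)=f_k(x)+x^kf_k(1/x),\qquad B_k(x)=h_k(x)-x^kh_k(1/x).
\]
In these terms, \eqref{def_m} reads $m_k=A_{k+1}(0)/B_{k+1}(0)$.

\begin{lemma}\label{lem_step}
If $A_{k+1}(0)B_{k+1}(0)\neq0$, then \eqref{system} has a unique solution, and
\begin{equation}\label{key}
A_{k+1}+m_kB_{k+1}=2f_k=A_k+m_kB_k .
\end{equation}
In particular,
\begin{equation}\label{const}
A_k(0)+m_kB_k(0)=2A_{k+1}(0)\neq0 .
\end{equation}
\end{lemma}

\begin{proof}
The equations with $j=0$ and \eqref{def_m} give $\alpha_0'=m_k\beta_0'$. So \eqref{system} is equivalent to
\begin{equation}\label{system2}
\begin{gathered}
f_k(x)+x^{k+1}f_k(1/x)=A_{k+1}(x),\qquad
h_k(x)-x^{k+1}h_k(1/x)=B_{k+1}(x),\\
f_k=m_kh_k .
\end{gathered}
\end{equation}
Adding $m_k$ times the second equation to the first gives $2f_k=A_{k+1}+m_kB_{k+1}$. Conversely, this formula and $h_k=f_k/m_k$ solve \eqref{system2}, and the degrees are at most $k$ because the coefficient of $x^{k+1}$ in $2f_k$ is $A_{k+1}(0)-m_kB_{k+1}(0)=0$. Finally, $f_k=m_kh_k$ gives $A_k+m_kB_k=2f_k$. Putting $x=0$ in \eqref{key} yields \eqref{const}.
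\end{proof}

\begin{lemma}\label{lem_stable}
Let $(A,B)$ be a pair of order $k\geq1$ and let $s>0$. Then $A+sB$ has no zero in $|x|\leq1$ if and only if
\begin{equation}\label{S}
\Re\bigl(A(x)\overline{B(x)}\bigr)>0\ \text{ for }|x|<1,
\quad\text{and $A,B$ have no common zero on $T$.}
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{S}. On the closed disk, $\Re(A\overline B)\geq0$ and $A,B$ have no common zero. Hence $|A+sB|^2\geq|A|^2+s^2|B|^2>0$ there.

Assume that $F=A+sB$ has no zero in $|x|\leq1$. Then $A,B$ have no common zero on $T$. The real polynomial $A-sB=x^kF(1/x)$ has degree $k$, and its zeros $w_1,\dots,w_k$ lie in the open disk and are permuted by conjugation. Thus
\[
A-sB=F(0)\prod_{j=1}^k(x-w_j),\qquad A+sB=F(0)\prod_{j=1}^k(1-\overline{w_j}x).
\]
Since $|1-\overline wx|^2-|x-w|^2=(1-|x|^2)(1-|w|^2)$, we obtain
\[
4s\Re(A\overline B)=|A+sB|^2-|A-sB|^2>0\qquad(|x|<1).\qedhere
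\]
\end{proof}

Call a pair \emph{stable} if $A+sB$ has no zero in $|x|\leq 1$ for some $s>0$. It then has none for any $s>0$. For $k\geq1$ this is because \eqref{S} does not involve $s$, and for $k=0$ it is because $B=0$.

\begin{proposition}\label{prop}
The pair $(A_{2g},B_{2g})$ is stable if and only if $0<m_k<\infty$ for $0\leq k\leq 2g-1$.
\end{proposition}

\begin{proof}
\emph{Necessity.} If $(A_{k+1},B_{k+1})$ is stable, then \eqref{S} at $x=0$ gives $0<m_k<\infty$, and \eqref{key} shows that $(A_k,B_k)$ is stable. Apply this for $k=2g-1,\dots,0$.

\emph{Sufficiency.} The polynomial $A_0+m_0B_0$ is a nonzero constant by \eqref{const}, so $(A_0,B_0)$ is stable. If $(A_k,B_k)$ is stable and $m_k>0$, then \eqref{key} shows that $(A_{k+1},B_{k+1})$ is stable. Apply this for $k=0,\dots,2g-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_1}}

The coefficient of $x^j$ in $gP-xP'$ is $(g-j)c_j$, which changes sign under $j\mapsto2g-j$. So \eqref{init1} gives
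\[
A_{2g}=2P,\qquad B_{2g}=2(gP-xP')\log q .
\]
By Proposition \ref{prop} and Lemma \ref{lem_stable}, it suffices to show that this pair satisfies \eqref{S} exactly when the zeros of $P$ are simple and on $T$.

Its common zeros are the multiple zeros of $P$. If \eqref{S} holds, then $P$ has no zero inside $T$, hence none outside $T$, and its zeros on $T$ are simple. Conversely, if the zeros $\zeta$ of $P$ are simple and on $T$, then there is no common zero, and for $|x|<1$
\begin{equation}\label{logder}
\Re\frac{B_{2g}(x)}{A_{2g}(x)}
=(\log q)\sum_\zeta\Re\Bigl(\frac12-\frac{x}{x-\zeta}\Bigr)
=\frac{\log q}{2}\sum_\zeta\frac{1-|x|^2}{|x-\zeta|^2}>0 .
\end{equation}
Thus \eqref{S} holds. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm_2}}

By \eqref{init2}, $A_{2g}+B_{2g}=2r^gP(x/r)$. So the pair is stable exactly when $P$ has no zero in $|x|\leq1/r$. By the symmetry $x\mapsto1/x$, this means that all zeros satisfy $1/r<|x|<r$. Now apply Proposition \ref{prop}. The last assertion follows because the intersection of these annuli is $T$. \hfill$\Box$

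\subsection{Remark on substitution}\label{sec_subst}

Run the recursion with $\uc$ (and $r$, in the second case) indeterminate. No numerator or denominator in \eqref{def_m} vanishes identically, because the numerical recursion does not stop for $P=x^{2g}+1$. So the $m_k$ and $R_n$ are nonzero rational functions.

Now fix numerical values, and suppose that the numerical recursion has reached $f_{k+1},h_{k+1}$. Every division so far was by a nonzero number. Therefore the rational functions $A_{k+1}(0)$ and $B_{k+1}(0)$ are regular at the chosen point and take the numerically computed values. These values are not both zero, by \eqref{const}, or by $c_0\neq0$ if $k=2g-1$. Hence the rational function $m_k$ has a definite value in $\R\cup\{\infty\}$, equal to the numerical quotient.

The two sequences $m_{2g-1},m_{2g-2},\dots$ thus agree up to and including the first term that is $0$ or $\infty$, and condition (2) has the same meaning in both readings. So does condition (3), since \eqref{def_R} shows that all $R_n$ are regular and positive at a point exactly when all $m_k$ are.

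\section{Differential equations attached to self-reciprocal polynomials}\label{sec_ode}

The systems of \cite[Section 4]{Su12} can be read off from Lemma \ref{lem_step}. Take either \eqref{init1} or \eqref{init2}. For $z\in\C$ and $q^{(n-1)/2}\leq a<q^{n/2}$, put $k=2g-n$, $x=q^{-iz}$, $u=(q^g/a)^{iz}$, and
\[
\mathcal A(a,z)=\frac{uf_k(x)+u^{-1}f_k(1/x)}2,\qquad
\mathcal B(a,z)=\frac{uh_k(x)-u^{-1}h_k(1/x)}{2i}.
\]
Let $H(a)=\operatorname{diag}(m_k^{-1},m_k)$ on the same interval.

\begin{proposition}[{cf.\ \cite[Theorems 4.2 and 4.4]{Su12}}]
Let $1\leq n_0\leq2g$, and suppose that $m_{2g-1},\dots,m_{2g-n_0}$ are finite and nonzero. Then $\mathcal A$ and $\mathcal B$ are continuous in $a\in[1,q^{n_0/2})$, and away from the points $q^{n/2}$ they satisfy
\begin{equation}\label{ode}
-a\frac{\partial}{\partial a}\begin{bmatrix}\mathcal A\\ \mathcal B\end{bmatrix}
=z\begin{bmatrix}0&-1\\1&0\end{bmatrix}H(a)\begin{bmatrix}\mathcal A\\ \mathcal B\end{bmatrix}.
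\end{equation}
At $a=1$ we have $(\mathcal A,\mathcal B)=\frac12x^{-g}(A_{2g}(x),-iB_{2g}(x))$. If $n_0=2g$, then $(\mathcal A,\mathcal B)$ tends to $(f_{2g}(1),0)$ as $a\to q^g$, and $f_{2g}(1)\neq0$.
\end{proposition}

\begin{proof}
Equation \eqref{ode} follows from $-a\,\partial u/\partial a=izu$ and $f_k=m_kh_k$. Put $x^{1/2}=q^{-iz/2}$. At the left and right ends of the $n$th interval, $u=x^{-l/2}$ with $l=k+1$ and $l=k$ respectively. By \eqref{system2} and the definition of $A_k,B_k$, the value of $(\mathcal A,\mathcal B)$ at either end is
\[
\tfrac12x^{-l/2}\bigl(A_l(x),-iB_l(x)\bigr).
\]
This gives the continuity, the value at $a=1$, and the limit $(A_0/2,0)$. Every $B_l$ vanishes at $1$, so \eqref{key} gives $A_0=A_{2g}(1)=2f_{2g}(1)$. This number is nonzero by \eqref{const}.
\end{proof}

With $\Phi(z)=x^{-g}P(x)$, the values at $a=1$ are $(\mathcal A,\mathcal B)=(\Phi,-\Phi')$ for \eqref{init1}, and $\mathcal A\mp i\mathcal B=\Phi(z\pm i\omega)$ for \eqref{init2}. The system \eqref{ode} is canonical on $[1,q^g)$ when $H$ is defined and positive semidefinite there, that is, when $0<m_k<\infty$ for all $k$. Theorems \ref{thm_1} and \ref{thm_2} therefore give \cite[Corollaries 4.3 and 4.5]{Su12}.

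\section{Concluding remarks}\label{sec_remarks}

(1) Put $f_k^*(x)=x^kf_k(1/x)$ and $\gamma_k=f_k^*(0)/f_k(0)$ for $1\leq k\leq2g-1$. As long as the recursion does not stop, $A_k=f_k+f_k^*$ and $m_kB_k=f_k-f_k^*$, so Lemma \ref{lem_step} gives
\[
\frac{m_{k-1}}{m_k}=\frac{1+\gamma_k}{1-\gamma_k},\qquad
f_{k-1}=\frac{f_k-\gamma_kf_k^*}{1-\gamma_k}.
\]
Up to a scalar, the passage from $f_k$ to $f_{k-1}$ is thus the Schur transformation. For \eqref{init1} it starts from $f_{2g-1}^*=P'/g$. The introduction of the arXiv version of \cite{Su24} leaves open whether the descent of degree in the canonical system is concretely related to the Schur transformation. These formulas give the relation for the real recursion of \cite{Su12}. They are in line with the known connection between step Hamiltonians and orthogonal polynomials on $T$, due to Makarov and Poltoratski; see \cite{PZ22,MPZ26}.

\medskip

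(2) For \eqref{init2} we have
\[
A_{2g}=2\sum_jc_j\cosh\bigl((g-j)\omega\log q\bigr)x^j,\qquad
\frac{B_{2g}}{\omega}=2\sum_jc_j\frac{\sinh\bigl((g-j)\omega\log q\bigr)}{\omega}x^j .
\]
These are even analytic functions of $\omega$, and at $\omega=0$ they form the pair belonging to \eqref{init1}. By \eqref{key}, each $m_k$ with $k<2g$ depends rationally on the initial pair, and dividing $B_{2g}$ by $\omega$ multiplies it by $\omega$. Hence, for every $\uc$ at which the first recursion does not stop,
\[
\omega\,m_k(\uc;q^\omega)=m_k(\uc;\log q)+O(\omega^2)\qquad(\omega\to0^+).
\]
The same holds for $k=2g$ by inspection, so $R_n(\uc;q^\omega)=R_n(\uc)+O(\omega^2)$. This is the limit relation of \cite[Theorem 2.9]{Su12}, with a smaller error term.

\end{document}
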